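# Counting Non-local Vacua in $\mathcal N=2$ Supersymmetric Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the vacua with mutually non-local massless dyons in four-dimensional $\mathcal N=2$ gauge theories with any semisimple gauge group and matter, provided no $SU(2)$ remains unbroken in codimension one. The inputs are analyticity of the effective action and its weak coupling limit; no Seiberg–Witten curve of rank above one is needed. These vacua form a subvariety of pure codimension two. Each component carries a positive integer index, and the total index is given by a one-loop formula. It is positive unless the theory is a product of decoupled $SU(2)$ theories. The same method gives an integrality condition on the scaling dimensions of rank two fixed points.

## 1. Introduction

The solution of $SU(2)$ gauge theory by Seiberg and Witten [1,2] showed that the singularities of an $\mathcal N=2$ Coulomb branch are vacua where charged particles become massless. At higher rank these singularities form a hypersurface. Where its branches meet, there can be massless dyons whose charges have non-zero Dirac pairing,

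$$\langle\gamma,\gamma'\rangle\neq0. \tag{1.1}$$

No duality frame makes them all electric, and the low energy theory is believed to be an interacting fixed point. We call such vacua *non-local*.

Argyres and Douglas [3] found two non-local vacua, the $\mathbb Z_3$ points, in the exact solution of pure $SU(3)$ theory. They also showed, without using that solution, that pure $SU(N)$ theory with $N>2$ must have at least one. Their argument uses only analyticity and the embedding of the $SU(2)$ solution at weak coupling. It does not say how many there are.

Many more have since been located from explicit curves or effective superpotentials: with quarks [4,5], for $G_2$ [6], and through the double discriminant for classical groups [7]. Existence in other theories can often be reduced to these examples by decoupling. The general sum rules of [8,9] relate central charges to the singularities of codimension one, and [10] constrains scaling dimensions through monodromy. We know of no general formula for the singularities of codimension two, where non-local vacua first appear.

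Here we obtain one from the same kind of input as [3]. Let $G$ have rank $r$ and Casimirs $u_i$ of degree $e_i+1$. At a large vev $M$ with $\alpha(a)=0$ for a root $\alpha$, an $SU(2)$ subgroup survives down to a scale $\Lambda_\alpha\sim M^{1-\kappa_\alpha}$. The exponent $\kappa_\alpha$ is fixed by one-loop running and is given in (2.5) below.

**Main result.** *Under the assumptions of section 2, the non-local vacua form a subvariety of pure codimension two in $\mathbb C^r$. Each component $Z$ has a positive integer index $\nu(Z)$, determined by the effective theory near $Z$ and equal to one for a $\mathbb Z_3$ point, and*

$$\mathcal I\equiv\sum_Z\nu(Z)\deg Z=24\sum_{i=1}^r e_i^2-12\sum_{\text{roots }\alpha}\kappa_\alpha . \tag{1.2}$$

*The total $\mathcal I$ is at least its value in the pure gauge theory with the same group. It vanishes only for a product of decoupled $SU(2)$ theories.*

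The degree is the number of points in which $Z$ meets a generic polynomial surface $u_i=P_i(y_1,y_2)$ with $\deg P_i=e_i+1$. In rank two every point has degree $(e_1+1)(e_2+1)$. For pure $SU(3)$, $\kappa_\alpha=3/2$ and (1.2) reads $120-108=2\cdot6$, which gives the two $\mathbb Z_3$ points.

The mechanism is Mumford's relation [11], which says that the second Chern character of the bundle of periods vanishes. The scaling dimensions assign that bundle a non-zero second Chern character, and the discrepancy is concentrated where massless charges fail to be mutually local. Chern classes have been applied to the singular fibres of compact Lagrangian fibrations in [12]. A Coulomb branch is not compact, and the second term of (1.2) comes from infinity.

In section 2 we state the assumptions. In section 3 we define the index and establish its properties, leaving integrality to the appendix. In section 4 we derive (1.2) and its consequences. In section 5 we compare with exact solutions and apply the method to scale-invariant theories.

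## 2. Singularities in Moduli Space

### 2.1 Charges and Monodromies

Multiply all masses and strong coupling scales by a parameter $s$, keeping marginal couplings fixed. This gives a family over $Y=\mathbb C^r\times\mathbb C$ with the scaling symmetry $(u_i,s)\to(\lambda^{e_i+1}u_i,\lambda s)$. The theory of interest is at $s=1$, and $s\to0$ is its large vev limit. By analyticity we mean the following.

**(A)** Off a scale-invariant algebraic hypersurface $D\subset Y$, the charges form a local system $H$ of lattices of rank $2r$ with a non-degenerate integral Dirac pairing. The vectors $\partial(a_D,a)/\partial u_i\in H_{\mathbb C}$ are holomorphic, independent, and homogeneous of degree $-e_i$. The matrix $\tau=\partial a_D/\partial a$ is symmetric, with $\mathrm{Im}\,\tau>0$.

These vectors span a Lagrangian subbundle $F\subset H_{\mathbb C}$, the Hodge bundle. Let $V$ be the trivial bundle on all of $Y$ with frame $\partial/\partial u_i$, so that $V=F$ off $D$. We call $\langle\gamma,v\rangle$ the period of $v\in F$ along $\gamma$.

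A point is *abelian* if it has a neighborhood with a rational duality frame in which the electric periods of a frame of $V$ form an invertible holomorphic matrix, and

$$\tau=\frac1{2\pi i}\sum_kc_k\log f_k+\text{holomorphic}. \tag{2.1}$$

Here $f_k=0$ are the branches of $D$, and the $c_k$ are constant positive semidefinite matrices. This is the behavior of $U(1)^r$ theory with light electrons.

A loop linking one branch at an abelian point has monodromy $1+N$ with $N^2=0$. The form $\langle x,Nx\rangle$ is semidefinite, with kernel $\ker N=(\mathrm{im}\,N)^\perp$, and $\mathrm{im}\,N$ is spanned by the massless charges. We show below that all smooth points of $D$ are abelian. The *vanishing charges* at any point $p$ are the span of the spaces $\mathrm{im}\,N$, over all such loops in a small ball about $p$. The point is non-local if they contain a pair satisfying (1.1).

We use three facts about families of this kind and their pullbacks.

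**(F1)** Pass to the finite cover on which the monodromy is trivial mod 3, normalize, and resolve. This gives a proper map $f$, of some degree $n$, such that $f^{-1}(D)$ has normal crossings and unipotent local monodromy. We call any such $f$ a *model*. On a model, $H_{\mathbb C}$ and $F$ have canonical extensions $\bar F\subset\bar H$, with nilpotent residues and $\bar H/\bar F\cong\bar F^*$. They commute with further pullback, and every point is abelian when $\bar F$ is used in place of $V$ [13]. Over an abelian point, $\bar F=f^*V$.

**(F2)** On a projective model, $\mathrm{ch}_2(\bar F)=0$ [11]. Indeed $2\,\mathrm{ch}_2(\bar F)=\mathrm{ch}_2(\bar H)$, which vanishes by the residue formula (A.1).

**(F3)** If a real isotropic space $L$ of charges is fixed pointwise by the local monodromy, then the periods along $L$ give a surjection $\bar F\to L_{\mathbb C}^*$.

To prove (F3), suppose it fails at some point. Since $\bar F$ is Lagrangian, its fibre there contains some $0\ne\ell\in L_{\mathbb C}$. Let $N$ be the sum of the logarithms of the local monodromies. As $N\ell=0$, the vector $\ell$ lies in $e^{wN}\bar F$ for every $w$. By the nilpotent orbit theorem [13], the Hermitian form $i\langle v,\bar v\rangle$ is definite on this space for large $\mathrm{Im}\,w$. This contradicts $\langle\ell,\bar\ell\rangle=0$.

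### 2.2 $SU(2)$ in $G$ at Weak Coupling

Let $w$ run over the weights of the hypermultiplets, with half-hypermultiplets counted with multiplicity $\frac12$. For a root $\alpha$ put

$$t_\alpha=\tfrac12\sum_{w\parallel\alpha}w(\alpha^\vee)^2,\qquad t'_\alpha=\tfrac12\sum_{w\nparallel\alpha}w(\alpha^\vee)^2,\qquad b_\alpha=2n_\alpha h^\vee-t_\alpha-t'_\alpha . \tag{2.2}$$

Here $h^\vee$ is the dual Coxeter number of the simple factor containing $\alpha$, and $n_\alpha$ is the squared length of a long root divided by that of $\alpha$. Let $t^0_\alpha$ be the part of $t_\alpha$ that comes from massless hypermultiplets. We consider theories with

$$b_\alpha\ge0,\qquad t_\alpha^0<4\qquad\text{for all }\alpha . \tag{2.3}$$

The first condition says that each factor is asymptotically free or has a marginal coupling. The second excludes a conformal or infrared free $SU(2)$ along a hypersurface, and it is automatic if all hypermultiplets are massive. The masses are otherwise arbitrary. The couplings are generic, and marginal couplings are weak.

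At a generic point of the *root wall* $\alpha(a)=0$, with vev of order one, the light charged fields are an $SU(2)$ vector multiplet and the hypermultiplets with $w\parallel\alpha$. The massive ones among these decouple at the scale $|s|$. At the scale $|s|^x$, one-loop running gives

$$\frac{8\pi^2}{g_\alpha^2}=\varphi(x)\log\frac1{|s|}+O(1),\qquad \varphi(x)=b_\alpha-(4-t^0_\alpha)x+(t_\alpha-t^0_\alpha)\min(x,1). \tag{2.4}$$

Thus $\Lambda_\alpha\sim s^{\kappa_\alpha}$, where $\kappa_\alpha$ is the largest $x\ge0$ with $\varphi(x)\geq0$:

$$\kappa_\alpha=\begin{cases}\dfrac{b_\alpha+t_\alpha-t^0_\alpha}{4-t^0_\alpha},& b_\alpha+t_\alpha\ge4,\\[3mm] \dfrac{b_\alpha}{4-t_\alpha},& b_\alpha+t_\alpha<4 .\end{cases} \tag{2.5}$$

By the weak coupling limit we mean the following two statements.

**(W1)** All points with $s=0$ are abelian, apart from the root walls with $\kappa_\alpha>0$ and a subvariety of codimension two in $\{s=0\}$.

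The only light charged particles at these points are quarks, or the dyons on one branch of a wall that a marginal coupling has already split.

**(W2)** The walls with $\kappa_\alpha>0$ have their classical degree, and near a generic point of one the theory is the $SU(2)\times U(1)^{r-1}$ theory just described. Explicitly, let $z\sim\alpha(a)^2$ be the coordinate normal to the wall and $\tau_\alpha$ the $SU(2)$ entry of $\tau$.

- **(a)** The local monodromy preserves the symplectic plane $A$ of $SU(2)$ charges. It fixes pointwise the $(r-1)$-dimensional space $L\subset A^\perp$ of the remaining electric charges.
- **(b)** At $s=0$ the electric $SU(2)$ period behaves as $z^{-1/2}$. As $z\to0$, $\tau_\alpha$ tends to $i\infty$ or to a weak coupling value.
- **(c)** As $s\to0$ at fixed $\zeta=(z-z_0(s))/s^{2\kappa_\alpha}$, for some shift $z_0(s)\to0$, $\tau_\alpha$ tends to the coupling of the $SU(2)$ solution [1,2] containing the hypermultiplets no heavier than $\Lambda_\alpha$. All nearby points other than $z=s=0$ are abelian.

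The $SU(2)$ solution in (c) has only abelian singularities. For $\kappa_\alpha\neq1$ it has at most three doublets, all massless. For $\kappa_\alpha=1$, generic couplings avoid the critical masses of [4]. For pure $SU(3)$, (W2) is the input used in section 3 of [3].

These assumptions imply that every smooth point of $D$ is abelian. Each component of $D$ is scale-invariant, so it meets $s=0$, and by (W1) and (W2) it contains abelian points. Its monodromy is therefore unipotent everywhere along it, and $\bar F$ is defined along its smooth part. The identification $V\to\bar F$ and its inverse extend across an open piece of the component. Their polar Laurent coefficients are holomorphic along the component, so they vanish identically.

## 3. An Index for Nonlocal Points

Let $U$ be a small ball about a point $p$ of a complex surface carrying the pulled-back family, with all points of $U\setminus p$ abelian. We attach to $p$ a number $\nu(p)\geq0$. We show that it vanishes exactly when the vanishing charges are mutually local, and we compute it when only one $U(1)$ is strongly coupled.

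### 3.1 Definition and Positivity

Take a model $f$ of $U$, of degree $n$. We first show that

$$\bar F\subset f^*V. \tag{3.1}$$

Let $\xi$ be a holomorphic section of $V^*$. Its Hodge norm is $\|\xi\|^2=\xi_a^\dagger(\mathrm{Im}\,\tau)^{-1}\xi_a$, where $\xi_a$ denotes its components in the basis dual to the electric periods. The dual Hodge bundle has seminegative curvature [14], so $\log\|\xi\|$ is plurisubharmonic off $D$.

Near an abelian point, (2.1) bounds $\mathrm{Im}\,\tau$ below, and so bounds $\|\xi\|$ above. Hence $\log\|\xi\|$ extends to a plurisubharmonic function on $U\setminus p$. It then extends across $p$, which has codimension two, and is bounded above there too.

On the model, $\mathrm{Im}\,\tau$ grows at most logarithmically. So do the components $\xi_a$, which are therefore holomorphic. This shows $f^*V^*\subset\bar F^*$, which is (3.1).

The quotient $Q=f^*V/\bar F$ is supported on the compact set $f^{-1}(p)$. We define

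$$\nu(p)=\frac{48}{n}\,\mathrm{ch}_2(Q). \tag{3.2}$$

Any two models are dominated by a third, so by (F1) this does not depend on $f$.

Choose a complete flag of trivial subbundles of $V$ and intersect its pullback with $\bar F$. The successive quotients are ideal sheaves $\mathcal O(-E_i)\otimes J_i$. Here $E_i$ is an effective divisor contracted to $p$, and $J_i$ has finite colength $l_i$. Therefore

$$\nu(p)=\frac{24}n\sum_{i=1}^r\left(-E_i^2+2l_i\right). \tag{3.3}$$

The intersection form on contracted curves is negative definite. Thus $\nu(p)\ge0$, with equality only if $Q=0$. This is an elementary case of the local Chern class inequalities studied in [15].

### 3.2 Vanishing

Suppose the vanishing charges are mutually local. They then lie in a rational Lagrangian space $L$. The local monodromy group is generated by loops linking $D$, so it fixes $L$ pointwise. Take $L$ as the electric charges. By (F3) the electric period matrix is holomorphic and invertible on $U\setminus p$, and by Hartogs' theorem this remains true at $p$. Likewise $\tau-\sum c_k\log f_k/2\pi i$ is single-valued and extends over $p$. So $p$ is abelian and $\nu(p)=0$.

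Conversely, suppose $\nu(p)=0$, so that $\bar F=f^*V$. We use two properties of the Baily–Borel compactification of the space of couplings [16,11].

- Siegel modular forms of a suitable weight $k$ embed it in projective space. On a model they are sections of $(\det\bar F)^k$ with no common zero.
- The monodromy of a connected family that maps into a small neighborhood of one of its points preserves an isotropic space $W$, and acts on $W^\perp/W$ through a finite group.

Since $\bar F=f^*V$, the modular forms are sections of $(\det V)^k$ with no common zero at $p$. The map to the compactification is therefore continuous at $p$, and the second property applies.

Let $1+N$ be the monodromy of a loop linking $D$. For $x\in W$ we have $Nx\in W$, so $\langle x,Nx\rangle=0$ and hence $Nx=0$. Being unipotent, $1+N$ acts trivially on $W^\perp/W$. So for $x\in W^\perp$ we again have $Nx\in W$, and again $Nx=0$. Thus $\mathrm{im}\,N=(\ker N)^\perp\subset W$, and all vanishing charges are mutually local.

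### 3.3 Points of Rank One

Suppose the local monodromy has the form (W2a). By (F3), the periods along $L$ map $\bar F$ onto $L^*_{\mathbb C}$. By Hartogs' theorem they also define a map $V\to L^*_{\mathbb C}$ on $U$, which is onto by (3.1). Let $\bar K$ and $K$ be the two kernels. They are line bundles, and $Q=f^*K/\bar K$. Thus $\bar K=f^*K(-E)$ for a contracted divisor $E$, and $\nu(p)=-24E^2/n$.

A generator of $K$ has periods along a monodromy-invariant lattice in $A$, and these define an elliptic curve. Let $g_2,g_3$ be its Weierstrass invariants. In our applications neither vanishes identically.

On the model, $\bar K\subset\bar F\cap L^\perp$ injects fibrewise into the extension of $L^\perp/L=A$, because $\bar F$ meets $L_{\mathbb C}$ only in zero. So $\bar K$ is the canonical extension for the elliptic family. It follows that $g_2$ and $g_3$ are sections of $\bar K^4$ and $\bar K^6$ with no common zero.

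As functions on $U$, they are then holomorphic, and their divisors pull back to $4E+C_2$ and $6E+C_3$ with $C_2\cap C_3=\emptyset$. Pulled-back divisors have zero intersection with $E$, so $E\cdot C_2=-4E^2$ and $E\cdot C_3=-6E^2$. Hence $(4E+C_2)\cdot(6E+C_3)=-24E^2$, that is,

$$\nu(p)=\text{intersection multiplicity of }g_2=0\text{ and }g_3=0\text{ at }p. \tag{3.4}$$

This refines the familiar criterion $g_2=g_3=0$ for a non-local point in rank one (see for example [17]).

At a $\mathbb Z_3$ point, $g_2$ and $g_3$ are local coordinates [3], so $\nu=1$. More generally, if the two coordinates have dimensions $\Delta$ and $\delta$, then $g_2$ and $g_3$ have dimensions $4(\Delta-1)$ and $6(\Delta-1)$, and $\nu=24(\Delta-1)^2/(\Delta\delta)$. Take the critical points of $SU(2)$ with $N_f=1,2,3,4$ flavors [4], with the common mass as the second coordinate. Their indices are $1,3,8,12$.

## 4. Existence and Number of Nonlocal Points

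The strategy is to cut the family by a projective plane and apply (F2). This gives a sum rule for all the indices. We then evaluate the terms at infinity from (W2).

### 4.1 A Sum Rule

Let $Z$ be a component of the singular locus of $D$ that has codimension two in $Y$. Choose a model of $Y$ in which the preimage of $Z$ is a union of boundary components. Over a dense open subset of $Z$, the boundary strata lying over $Z$ map to it submersively, and $D$ is topologically trivial along $Z$.

There the model restricts to a smoothly varying model of the discs transverse to $Z$. The Chern number (3.2) is the same for all these discs, and we call it $\nu(Z)$. By section 3.2 it is positive exactly when the generic point of $Z$ is non-local.

Now set

$$u_i=P_i(y_0,y_1,y_2),\qquad s=P_0(y_0,y_1,y_2), \tag{4.1}$$

with $P_i$ a generic homogeneous polynomial of degree $e_i+1$ and $P_0$ a generic linear form. The values of such polynomials at any $y\ne0$ can be varied freely. So (4.1) is transverse to a scale-invariant stratification of $D$, and it misses the strata of codimension at least three.

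The periods have integer degrees, so they return to themselves around a scaling orbit. The monodromy around the orbit is real and fixes $F$ pointwise, so it is trivial. The family therefore descends to $\mathbb P^2$. Since $\partial(a_D,a)/\partial u_i$ has degree $-e_i$, the bundle $V$ descends to $\bigoplus_i\mathcal O(e_i)$.

On a model of $\mathbb P^2$, (F2) gives $\mathrm{ch}_2(f^*V/\bar F)=n\,\mathrm{ch}_2(V)=\frac n2\sum e_i^2$. By (3.2),

$$\sum_{p\in\mathbb P^2}\nu(p)=\sum_{Z\subset Y}\nu(Z)\deg Z=24\sum_ie_i^2 . \tag{4.2}$$

The components not contained in $s=0$ contribute $\mathcal I$. By (W1), the only others that contribute are the root walls with $\kappa_\alpha>0$.

### 4.2 The Walls at Infinity

We apply (3.4) in the $(z,s)$ plane transverse to such a wall. In terms of the electric period $\omega$, we have $g_2\propto\omega^{-4}E_4(\tau_\alpha)$ and $g_3\propto\omega^{-6}E_6(\tau_\alpha)$. The Eisenstein series do not vanish at weak coupling, so (W2b) gives $g_2\sim z^2$ and $g_3\sim z^3$ at $s=0$. For small $s$, therefore, $g_2$ has exactly two zeros $z_i(s)$ near the origin and $g_3$ has exactly three, $z'_j(s)$.

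The invariants $G_2(\zeta)$ and $G_3(\zeta)$ of the limiting $SU(2)$ solution are polynomials of degree two and three. They have no common zero, since that solution has only abelian singularities. The zeros of $g_2$ and $g_3$ are the points where the modular invariant $j(\tau_\alpha)$ equals $0$ and $1728$.

By (W2c) and Hurwitz's theorem, the five zeros converge in the variable $\zeta$ to the zeros of $G_2$ and $G_3$. Each difference $z_i-z'_j$ is thus of exact order $s^{2\kappa_\alpha}$, and

$$\nu(\text{wall})=\mathrm{ord}_s\prod_{i=1}^2\prod_{j=1}^3(z_i-z_j')=12\kappa_\alpha . \tag{4.3}$$

The roots in one Weyl orbit $O$ give a single wall, $\prod_{\alpha\in O}\alpha(a)=0$, of degree $|O|$. The walls therefore contribute $12\sum_\alpha\kappa_\alpha$ to (4.2). This proves (1.2).

### 4.3 No Other Non-local Vacua

We must exclude non-local vacua of higher codimension, which the count could miss. Let $p$ be a point with $s=1$ that lies on no component of positive index. Choose the polynomials (4.1) generically, subject to mapping a given point $y_*$ to $p$.

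Away from $y_*$ the map is still transverse. It meets each component $Z$ of positive index in $\deg Z$ points, because intersection numbers are invariant under deformation. These points already exhaust the right side of (4.2), so $\nu(y_*)=0$.

The vanishing charges on a generic surface through $p$ are therefore mutually local. The local fundamental group of such a surface, with $D$ removed, maps onto that of $Y\setminus D$ [18]. Hence $p$ is not a non-local vacuum.

### 4.4 Existence

The right side of (1.2) is a sum over the simple factors of $G$, and we treat one factor at a time. Without matter, $\kappa_\alpha=n_\alpha h^\vee/2$. Inserting the exponents gives the pure gauge theory values

$$\mathcal I_0=\begin{cases}2rh(h-2),&A_r,\ D_r,\ E_r,\\ 4r(r-1)(2r-1),&B_r,\ C_r,\\ 48,&G_2,\\ 816,&F_4,\end{cases} \tag{4.4}$$

where $h$ is the Coxeter number. These are positive except for $SU(2)$.

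With matter, replacing $\min(x,1)$ by $1$ in (2.4) gives

$$\kappa_\alpha\le\frac{2n_\alpha h^\vee-t'_\alpha-t^0_\alpha}{4-t^0_\alpha}. \tag{4.5}$$

If all $t^0_\alpha$ vanish, it follows that

$$\mathcal I\ge\mathcal I_0+3\sum_\alpha t'_\alpha\ \geq\ \mathcal I_0. \tag{4.6}$$

The first inequality is an equality when each root has $t_\alpha=0$ or $b_\alpha+t_\alpha\ge4$.

Otherwise $0<t^0_\alpha<4$ for some root, and the massless light fields are $SU(2)$ doublets. The weight $\alpha/2$ exists only for the long roots of $Sp(2r)$, including $Sp(2)=SU(2)$. Write $t=t^0_\alpha$ for these roots. It is $1$, $2$ or $3$, since half-integers are excluded by the global anomaly [19].

The same massless weights contribute $2t$ to $t'_\beta$ for each short root $\beta$. So (4.5) gives

$$\kappa_{\rm long}\le1+\frac{2r-2}{4-t},\qquad \kappa_{\rm short}\le r+1-\frac t2 .$$

There are $2r$ long roots and $2r(r-1)$ short roots, so

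$$\mathcal I\ge\mathcal I_0+12\,r(r-1)\,\frac{t(3-t)}{4-t}\ \ge\ \mathcal I_0 . \tag{4.7}$$

Every factor of rank at least two thus contributes positively. An $SU(2)$ factor contributes $24(1-\kappa_\alpha)$. By (4.5) this is positive if $t'_\alpha>0$, and by (2.5) it is zero if $t'_\alpha=0$. The condition $t'_\alpha=0$ says that no hypermultiplet charged under this factor is charged under another. Together with the appendix, this completes the proof of the main result.

## 5. Examples

### 5.1 Comparison with Exact Solutions

In rank two, the number of non-local vacua counted with index is $\mathcal I/(e_1+1)(e_2+1)$.

**Pure gauge theory.** Equation (4.4) gives $2$, $3$ and $4$ for $SU(3)$, $Sp(4)$ and $G_2$. These are the numbers of cusps found in [3], [7] and [6].

**$SU(3)$ with $N_f$ flavors.** We find $2+3N_f$. The curve [20] has the form $y^2=P^2-R$, with $P=x^3-ux-v$ and $\deg R=N_f$. For generic masses, a triple root requires $P$ to agree with a branch of $\sqrt R$ to second order. Two of the three conditions fix $u$ and $v$, and the third is

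$$576\,x^2R^3=(2RR''-R'^2)^2 .$$

This has degree $2+3N_f$, as required. For four equal masses the curve studied in [5] has two cusps and one point described by $SU(2)$ with four flavors. Their indices add up to $1+1+12=14$.

**$Sp(4)$ with massless flavors.** For $N_f=1,2,3$, (4.7) is an equality and gives $5,6,3$. The curve [20] is $y^2=xP^2-cx^{N_f-1}$, with $P=x^2+ux+v$. A triple root at $x\neq0$ requires $P''=(\sqrt c\,x^{N_f/2-1})''$. This has five solutions for $N_f=1$, three for $N_f=3$, and none for $N_f=2$. For $N_f=2$ there are instead two points, $u=0$, $v=\pm\sqrt c$, with local form $y^2=x(x^2+ux+\delta v)$. Each has index $3$ by (3.4).

The formula is just as easy to evaluate when the curve is unwieldy or unavailable:

| Theory | $\mathcal I$ |
|---|---|
| $SU(N)$, $N\ge3$, with $N_f$ flavors | $N(N-1)(2N-4+3N_f)$ |
| any simple group, one massive adjoint | $24\sum e_i^2-12rh$ |
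| $G_2$ with $N_f$ massive $\mathbf 7$'s | $12(4+6N_f)$ |
| $F_4$ with $N_f$ massive $\mathbf{26}$'s | $816+1008N_f$ |
| $E_7$ with $k$ half-hypermultiplets in the $\mathbf{56}$ | $4032+2268k$ |

### 5.2 Scale-invariant Theories

Section 3 does not require a Lagrangian. Consider a scale-invariant Coulomb branch $\mathbb C^2$ with rational dimensions $\Delta_1,\Delta_2$, in which every point except the origin is abelian. Let $k$ be a common denominator of the $\Delta_i$, and pull back by generic polynomials of degrees $k\Delta_i$.

Then $V=\bigoplus\mathcal O(k\Delta_i-k)$, and the origin has $k^2\Delta_1\Delta_2$ simple preimages in $\mathbb P^2$. The argument leading to (4.2), together with the appendix, gives

$$\nu(0)=24\,\frac{(\Delta_1-1)^2+(\Delta_2-1)^2}{\Delta_1\Delta_2}\in\mathbb Z . \tag{5.1}$$

The $\mathbb Z_5$ point of $SU(5)$, with dimensions $(8/7,10/7)$, has index $3$. The origin of $SU(3)$ with six massless flavors has index $20$. On the other hand, $(4/3,8/3)$ and $(3,6)$ give $39/2$ and $116/3$. No geometry with those dimensions can be abelian away from the origin.

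## 6. Conclusions

Analyticity and weak coupling fix the number of non-local vacua, counted with index, in every gauge theory satisfying (2.3). They force such vacua to exist unless the theory is a product of rank one theories. Like the argument of [3], ours takes the description of the effective action in section 2 as its physical input.

Two questions remain open. We have not treated theories with $t^0_\alpha\geq4$, where $\bar F$ and $V$ already differ in codimension one. Also, the index is a single integer, and we have not shown that it identifies the fixed point. It would be interesting to know whether the $\mathbb Z_3$ point is the only singularity of index one.

## Appendix A. Integrality of the Index

We show that $\nu(p)\in\mathbb Z$ when $p$ lies on a projective surface $S$ whose points are all abelian with finitely many exceptions. This covers every case used above. We adapt the Galois argument which bounds the orders of Chern classes of rational representations [21].

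We need the residue formula [22]. If a bundle on a smooth projective surface has a flat logarithmic connection, with residues $R_a$ along normal crossing curves $C_a$, then

$$c_1=-\sum_a\mathrm{tr}R_a\,[C_a],\qquad 2\,\mathrm{ch}_2=\sum_a\mathrm{tr}(R_a^2)\,C_a^2+2\sum_{a<b}\ \sum_{C_a\cap C_b}\mathrm{tr}(R_aR_b). \tag{A.1}$$

Blow up the ball $U$ over $p$ until $D$ has normal crossings. Call the result $U'$ and its exceptional curves $C_i$. Choose a model of $S$, of degree $n$, which over $U$ factors through a map $\pi$ to $U'$.

The monodromy eigenvalues about the $C_i$ are roots of unity, of order dividing some $m$. For each $i$ and each eigenvalue $\eta$, choose a rational number $\theta_i(\eta)$ with $e^{-2\pi i\theta_i(\eta)}=\eta$. There is then a logarithmic extension $H_\theta$ on $U'$ with these residue eigenvalues, and with nilpotent residues along the strict transform of $D$ [13].

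Near $\partial U'$, the bundle $H_\theta$ is an extension of $V^*$ by $V$. A frame of $V$ therefore trivializes it smoothly. Relative to this trivialization it has Chern numbers $c_1^2$ and $c_2$, with $c_2\in\mathbb Z$. Relative to the same trivialization on the model, $\bar H$ has $\mathrm{ch}_2=-2\,\mathrm{ch}_2(Q)=-n\nu/24$.

Let $\delta(\theta)$ be the second Chern character of the global bundle obtained by replacing $\bar H$ with $\pi^*H_\theta$ over $U$. Since $\mathrm{ch}_2(\bar H)=0$ globally,

$$\delta(\theta)=n\left(\tfrac12c_1^2-c_2\right)+\frac{n\nu}{24}.$$

Hence, for every choice of $\theta$,

$$\frac\nu{24}\equiv\Phi(\theta)\pmod{\mathbb Z},\qquad\Phi(\theta)=\frac{\delta(\theta)}n-\frac{c_1^2}2 . \tag{A.2}$$

By (A.1), $\Phi$ is homogeneous of degree two in the joint eigenvalues of the residues.

Let $k$ be prime to $m$. The monodromies at a crossing are commuting integer matrices, so their joint eigenvalues are permuted by $\eta\to\eta^k$. The choice $\theta'_i(\eta^k)=k\theta_i(\eta)$ is therefore also allowed, and $\Phi(\theta')=k^2\Phi(\theta)$. Applying (A.2) to both choices gives

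$$(k^2-1)\,\frac\nu{24}\in\mathbb Z\qquad\text{for all }k\text{ prime to }m .$$

Such a $k$ can be chosen congruent to $3$ mod $16$, or to $2$ mod $9$, or to $2$ modulo any given prime $\ell\ge5$. The greatest common divisor of the numbers $k^2-1$ therefore divides $24$, and $\nu$ is an integer.

As a check, the resolution of the $\mathbb Z_3$ cusp has curves of self-intersection $-3,-2,-1$. The non-zero exponents can be taken to be $\pm\frac16$, $\pm\frac14$ and $(\frac12,\frac12)$. Then $\Phi=-\frac{11}{24}+\frac12=\frac1{24}$, in agreement with $\nu=1$.
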